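\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\title{Critical windows for the number of\\ non-isomorphic subgraphs in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
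\maketitle

\begin{abstract}
Let $\mu(G)$ be the number of pairwise non-isomorphic induced subgraphs of $G$. Krivelevich and Zhukovskii showed that $\mu=\mu(G(n,p))$ undergoes transitions at $np=1$ and at $np=2\ln n$, and left open its behaviour at both points. We determine it. If $np=2\ln n+x$, then $\mu/2^n$ tends to $(1+\lambda)e^{-\lambda}$, where $\lambda=e^{-x/2}/2$. If $np=1+t/\sqrt{\ln n}$, then $\ln\mu\sim\Psi(t)n/\sqrt{\ln n}$ for a positive function $\Psi$ that we identify. We also find the asymptotics of $\ln(2^n/\mu)$ for all $1/n\ll p\leq1/2$, and the limit of $\ln\ln\mu/\ln n$ for every constant $np<1$.
\end{abstract}

\section{Introduction}

Given a graph $G$ on $n$ vertices, write $\mu(G)$ for the number of isomorphism classes among its $2^n$ induced subgraphs. Confirming a conjecture of Erd\H{o}s and R\'enyi, Shelah~\cite{Shelah} proved that $\mu(G)$ is exponential in $n$ whenever all cliques and independent sets of $G$ have size $O(\log n)$. For random graphs the parameter goes back to M\"uller~\cite{Muller}, who showed that whp\footnote{An event holds \emph{whp} if its probability is $1-o(1)$ as $n\to\infty$.} $\mu(G(n,1/2))=2^{(1-o(1))n}$. Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii~\cite{BDSZZ} proved that $\mu(G(n,p))$ becomes exponential when $p$ has order $1/n$.

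Complementation preserves $\mu$, so let $p\leq1/2$, $G\sim G(n,p)$ and $d=np$. The most precise results so far are those of Krivelevich and Zhukovskii~\cite[Theorem~1]{KZ}. They proved that, for a small constant $\varepsilon>0$, whp
\begin{itemize}
\item $\mu(G)=(1-o(1))2^n$ if $d\geq(2+\varepsilon)\ln n$, and $\mu(G)=o(2^n)$ if $d\leq(2-\varepsilon)\ln n$;
\item $\mu(G)\geq2^{(1-\varepsilon)n}$ if $d\geq C(\varepsilon)$;
\item $\varepsilon n/1000\leq\log_2\mu(G)\leq3\varepsilon n$ if $d=1+\varepsilon$, and $\ln\mu(G)=n^{1-\Theta(\varepsilon^2)}$ if $d=1-\varepsilon$.
\end{itemize}
For $d\gg\ln n$ they also found the two leading terms of $\log_2(2^n-\mu(G))$. They singled out $d=1\pm o(1)$ and $d=(2\pm o(1))\ln n$ as perhaps the most interesting cases left open. In this paper we settle both cases and sharpen the estimates on either side of them.

We need some definitions. For two vertices $x,y$, let $D(x,y)$ be the set of the other vertices that are adjacent to exactly one of them. Put
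$$
Q(G)=\sum_{\{x,y\}}2^{-|D(x,y)|-2},\qquad \lambda=\frac n2e^{-d/2},\qquad I(c)=c-1-\ln c,
$$
and let $\alpha=2.955\ldots$ be the growth constant of unlabelled trees~\cite{Otter}.

For an unlabelled rooted tree $T$, write $S\preceq T$ if $S$ is empty or is isomorphic to a subtree of $T$ with the same root. Let $f_+(T)$ be the number of such unlabelled $S$. Let $\bT$ be the Galton--Watson tree with offspring distribution $\mathrm{Pois}(1)$, and set
$$
\tau(T)=\ln f_+(T)-\sum_v\ln f_+(T_v),\qquad\kappa=\E\,\tau(\bT),
$$
where $v$ runs over the children of the root and $T_v$ consists of $v$ and its descendants. Next, let $\cT_M$ be the set of non-empty rooted trees with at most $M$ vertices, and let
$$
y_M(T)=\Prob(\bT=T)\,\Prob(|\bT|>M-|T|),\qquad\rho_M=\sum_{T\in\cT_M}y_M(T).
$$
Let $\mathbf B_M\in\cT_M$ have distribution $y_M/\rho_M$. With $\Ent$ denoting entropy, define for $r\geq0$
\begin{equation}\label{eq:g}
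g_M(r)=\max_{\mathbf S\preceq\mathbf B_M}\min\bigl\{\rho_M\Ent(\mathbf S\mid\mathbf B_M),\ \rho_M\Ent(\mathbf S)-r\bigr\},\qquad g(r)=\lim_{M\to\infty}g_M(r),
\end{equation}
where the maximum is over all joint distributions with $\mathbf S\preceq\mathbf B_M$. We show in Section~\ref{sc:trees} that the limit exists, that $g$ is concave and non-increasing, that $g(0)=\kappa>0$, and that $g$ has a unique zero $h$, with $1\leq h\leq\ln\alpha<1.084$. Finally, let
$$
\Psi(t)=2\kappa\max\{t,0\}+\int_0^hg(r)\,\frac{e^{-t^2/(2r)}}{\sqrt{2\pi r}}\,\mathrm dr.
$$

\begin{theorem}\label{th:main}
Let $p=p(n)\leq1/2$, $d=np$ and $G\sim G(n,p)$.
\begin{enumerate}
\item If $d-2\ln n\to\infty$, then whp $2^n-\mu(G)=(1+o(1))2^nQ(G)$.
\item If $1\ll d\leq C\ln n$ for a constant $C<\frac{2}{1-\ln2}=6.51\ldots$, then whp
$$
\mu(G)=2^n\bigl((1+\lambda)e^{-\lambda}\bigr)^{1+o(1)}.
$$
\item If $d=1+t/\sqrt{\ln n}\to1$ and $t=t(n)$ is bounded from below, then whp
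$$
\ln\mu(G)=(1+o(1))\Psi(t)\frac{n}{\sqrt{\ln n}}.
$$
\item If $d=1+t/\sqrt{\ln n}\to1$ and $t\to-\infty$, then whp $\ln\mu(G)=e^{-(1+o(1))t^2/(2h)}\,n/\sqrt{\ln n}$.
\item If $d\to c\in(0,1)$, then whp $\ln\mu(G)=n^{\gamma(c)+o(1)}$. The constant $\gamma(c)$ is given by~\eqref{eq:gamma} and satisfies
$$
\frac{h}{h+I(c)}\leq\gamma(c)\leq\frac{\ln\alpha}{\ln\alpha+I(c)}.
$$
\item Let $d\to0$ and $s=\ln n/\ln(1/d)$. If $s\to\infty$, then whp $\ln\mu(G)=\alpha^{(1+o(1))s}\ln n$. If $s=O(1)$, then whp $\ln\mu(G)=\Theta(\ln n)$.
\end{enumerate}
\end{theorem}

Thus the transition at $d=2\ln n$ has a window of constant width. The transition at $d=1$ has a window of width $1/\sqrt{\ln n}$, far wider than the window $n^{-1/3}$ for the giant component. In particular, $\ln\mu(G(n,1/n))\sim\Psi(0)n/\sqrt{\ln n}$, and $\ln\mu(G)\sim2\kappa\varepsilon n$ if $d=1+\varepsilon$ with $1/\sqrt{\ln n}\ll\varepsilon\ll1$. Part~1 determines $2^n-\mu(G)$ itself, and not only its logarithm. The bound on $C$ in part~2 is best possible (Remark~\ref{rk:tight}).

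The one regime not covered by Theorem~\ref{th:main} is $d\to c\in(1,\infty)$, where $\ln\mu(G)=\Theta(n)$ by~\cite{KZ}. Here our answer is incomplete: we do not prove that $\ln\mu(G)/n$ converges. We do obtain the sharp constants at both ends of this range.

\begin{theorem}\label{th:const}
For every $\eta>0$ there is $C$ such that the following holds for every constant $c$ and $G\sim G(n,c/n)$. If $1<c<1+1/C$, then whp $\ln\mu(G)=(2\kappa\pm\eta)(c-1)n$. If $c>C$, then whp $\ln\mu(G)=\bigl(\ln2-(\frac12\pm\eta)e^{-c/2}\bigr)n$.
\end{theorem}

\paragraph{Strategy and structure of the proof of Theorem~\ref{th:main}.}
It was observed in~\cite{KZ} that isomorphisms between induced subgraphs come mainly from isolated vertices and from pairs of vertices with equal neighbourhoods. Section~\ref{sc:iso} makes this precise for sparse graphs. The main step is that whp \emph{every} induced subgraph of minimum degree at least $25$ has only one embedding in $G$; see~\cite{LM,VZ} for related results on the symmetries of the $2$-core. Part~1 is deduced in Section~\ref{sc:p1}. For part~2, in Section~\ref{sc:p2}, we count sets without isolated vertices using the local lemma.

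When $d$ is close to $1$, about $n/\sqrt{\ln n}$ vertices lie in tree components of size $\Theta(\ln n)$. The number of these components is comparable, on a logarithmic scale, to the number of their possible shapes, so different components compete for the same subtrees. In a forest of $e^{rk}$ random trees on $k$ vertices, each tree contributes about $k\max\{g(r),0\}$ to $\ln\mu$. To prove this, we encode a tree by the word of its small pendant subtrees and apply the method of types~\cite{CK}. This gives parts~3 and~4 in Sections~\ref{sc:p3} and~\ref{sc:p4}.

Keeping a core fixed while varying the trees attached to it is an idea from~\cite{KZ}, and so is the lower bound on $\tau$ that we use. The limiting frequencies of pendant subtrees are due to Aldous~\cite{Aldous}. Subtrees of random trees were counted in~\cite{CJ,Wagner} without identifying isomorphic ones, and $\tau$ is the analogue of the toll function in~\cite{Wagner}. As a by-product, we find that $\ln\mu(\bL_k)/k\to\kappa$ in probability for a uniformly random labelled tree $\bL_k$ on $k$ vertices.

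For $d<1$, the lower bound in~\cite{KZ} uses non-isomorphic tree components. In Section~\ref{sc:p5} we use non-isomorphic \emph{subtrees} of distinct components, which matches the upper bound. Part~6 and Theorem~\ref{th:const} are proved in Sections~\ref{sc:p6} and~\ref{sc:const}.

\paragraph{Notation.} The vertex set of $G$ is $[n]$. We write $|\Gamma|$ for the number of vertices of a graph $\Gamma$, and $x_+=\max\{x,0\}$. Open and closed neighbourhoods are denoted by $N(\cdot)$ and $N[\cdot]$. Automorphisms of a rooted tree fix the root. Entropy is taken to base $e$. We pass to subsequences of $n$ whenever convenient.

\section{Preliminaries}

\subsection{Isomorphisms between induced subgraphs}\label{sc:iso}

Let $\sigma:U\to[n]$ be an injection that moves $s$ vertices of $U\subseteq[n]$. We use three simple facts.
\begin{itemize}
\item The map $\sigma$ extends to a permutation of $[n]$ whose support consists of the moved vertices and their images, and so has size $m\leq2s$. At most $n^m$ permutations have support of size $m$.
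\item Among the pairs in $U$ that contain a moved vertex, at most $s/2$ are mapped to themselves.
\item From any family of pairs $e$ with $\sigma(e)\neq e$, we can greedily select at least a third so that the sets $\{e,\sigma(e)\}$ are disjoint.
\end{itemize}
In the rest of this subsection, $1\ll d\leq\ln^2n$.

\begin{claim}\label{cl:basic}
Whp $G$ has the following properties.
\begin{itemize}
\item[(G1)] Any two vertices have at most two common neighbours.
\item[(G2)] Start from any set $X$ with $|X|\leq n/(2d^3)$, and repeatedly add a vertex that has at least five neighbours in the current set. Then at most $|X|$ vertices are added.
\item[(G3)] If $G[W]$ has minimum degree at least $25$, then the identity is the only injective homomorphism $G[W]\to G$.
\end{itemize}
\end{claim}

\begin{proof}
Property (G1) fails with probability at most $n^5p^6=o(1)$. If (G2) fails, then some $j\leq n/d^3$ vertices span more than $2j$ edges. This has probability at most
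$$
\sum_{1\leq j\leq n/d^3}\Bigl(\frac{en}{j}\Bigr)^j\Bigl(\frac{ejp}{4}\Bigr)^{2j}\leq\sum_{j\geq1}(2/d)^j=o(1).
$$
Suppose that $\sigma$ violates (G3), and define $s,m$ as above. At least $25s/2-s/2\geq6m$ edges $e$ meet the support and are mapped to other edges. For some $2m$ of them the sets $\{e,\sigma(e)\}$ are disjoint. So (G3) fails with probability at most
$\sum_{m\geq2}n^m\binom{mn}{2m}p^{4m}\leq\sum_{m\geq2}(2d^4/n)^m=o(1)$.
\end{proof}

Call two distinct vertices of a graph \emph{close} if their distance is at most $2$.

\begin{claim}\label{cl:trim}
Whp there is a set $S$ with $|N[S]|\leq ne^{-0.8d}$ such that all degrees in $G^*=G-S$ lie in $[d/100,3d]$ and the following holds. For $v\in V(G^*)$ put $q_v=2^{-\deg_{G^*}(v)-1}$, and let
$$
\Lambda=\sum_vq_v,\qquad\beta=\sum_{(u,v)\text{ close in }G^*}q_uq_v.
$$
Then $\beta\leq nd^3e^{-d}=4d^3\lambda^2/n$. If $d\leq C\ln n$ with $C<2/(1-\ln2)$, then also $\Lambda=(1+o(1))\lambda$ and $\sum_vq_v^2=o(\lambda^2)$.
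\end{claim}

Note that $G^*=G$ if $d\geq1.5\ln n$.

\begin{proof}
Let $S_0$ be the set of vertices with degree outside $[d/50,3d]$. The Chernoff bound gives $\E\sum_{v\in S_0}(1+\deg v)\leq ne^{-0.89d}$, so whp this sum is at most $ne^{-0.85d}$. Obtain $S$ by running the process in (G2) from $S_0$ until it stops. Then $|N[S]|\leq(2+3d)ne^{-0.85d}$, and every vertex outside $S$ has at most four neighbours in $S$.

For fixed $u\neq v$,
$$
\E\bigl[2^{-\deg_Gu-\deg_Gv}\,\1(u,v\text{ are close in }G)\bigr]\leq(p+np^2)(1-p/2)^{2n-6}=O(d^2e^{-d}/n).
$$
Since $q_v\leq2^{3-\deg_Gv}$, Markov's inequality gives the bound on $\beta$.

For the last assertion, let $q'_v=2^{-\deg_Gv-1}$ and $\tilde q_v=q'_v\1(\deg_Gv\geq d/2-d^{2/3})$ for $v\in[n]$. We have $\E\sum q'_v=\frac n2(1-p/2)^{n-1}\sim\lambda$. Weighting the value $j$ of $\mathrm{Bin}(n-1,p)$ by $2^{-j}$ gives $\mathrm{Bin}(n-1,p/(2-p))$, so $\E\sum(q'_v-\tilde q_v)=o(\lambda)$. Also $|N[S]|=o(\lambda)$. Hence whp the vectors $q$ and $\tilde q$ are at $\ell^1$-distance $o(\lambda)$, and it suffices to treat $\tilde q$. The assumption on $d$ gives
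$$
\tilde q_v\leq2^{-d/2+d^{2/3}}=\frac{2\lambda}{n}\,e^{(1-\ln2+o(1))d/2}=o(\lambda).
$$
For $u\neq v$, the variables $\tilde q_u,\tilde q_v$ are independent once the pair $uv$ is exposed, so their covariance is $O(pe^{-d})$. Thus $\mathrm{Var}\sum\tilde q_v=o(\lambda^2)$. It follows that whp $\sum\tilde q_v\sim\lambda$ and $\sum\tilde q_v^{\,2}=o(\lambda^2)$.
\end{proof}

Fix $G$ satisfying both claims, and work inside $G^*$. Given a set $U$, call a vertex \emph{poor} if it has fewer than $30$ neighbours in $U$. Let $P(U)$ be the set of poor vertices, and let $P'(U)$ consist of those poor vertices that are close to another poor vertex. Let $Z(U)\subseteq P(U)$ be the set of vertices with no neighbour in $U$.

Let $\bU$ be a uniformly random subset of $V(G^*)$. By (G1), the neighbourhoods of $j\leq4$ distinct vertices $v_i$ cover at least $\sum\deg v_i-12$ vertices. Therefore
\begin{equation}\label{eq:poor}
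\Prob\bigl(v_1,\ldots,v_j\in P(\bU)\bigr)\leq d^{121}\prod_iq_{v_i},\qquad
\Prob\bigl(v_1,\ldots,v_j\in Z(\bU)\bigr)\leq2^{16}\prod_iq_{v_i}.
\end{equation}

\begin{claim}\label{cl:iso}
Let $|P'(U)|\leq n/(2d^3)$. There is a set $R'$ with $|R'|\leq10d^2|P'(U)|$ such that the following holds whenever $U'\neq U$ and $G^*[U']\cong G^*[U]$.
\begin{itemize}
\item[(i)] No vertex of $(U\triangle U')\setminus R'$ has a neighbour in $U\cup U'$.
\item[(ii)] If $|P(U)|\leq2$, then $U\triangle U'=P(U)=\{x,y\}$, and $x,y$ have the same neighbours in $U\setminus\{x,y\}$.
\end{itemize}
\end{claim}

\begin{proof}
Run the process in (G2) in $G^*$, starting from $P'(U)$, and let $A$ be the set of added vertices. Put $R=P(U)\cup A$ and $W=U\setminus R$. A vertex outside $R$ has at most four neighbours in $P'(U)\cup A$ and at most one in $P(U)\setminus P'(U)$. So it has at least $25$ neighbours in $W$.

By (G3), an isomorphism $\sigma:G^*[U]\to G^*[U']$ fixes $W$ pointwise. If $v\in U'\setminus R$, then $v$ and $\sigma^{-1}(v)$ have the same neighbours in $W$, so they coincide by (G1). Hence $U'\setminus R=W$. If $|P(U)|\leq2$, then $A=\varnothing$, and (ii) follows.

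Let $R'$ be the set of vertices of $R$ that are close to another vertex of $R$. Each of them lies in $P'(U)$ or within distance $2$ of $A$, so $|R'|\leq10d^2|P'(U)|$. Let $v\in(U\triangle U')\setminus R'$. Then $v\in R$, so $v$ has no neighbour in $R$. If $v$ had a neighbour in $W$, then $\sigma(v)$ or $\sigma^{-1}(v)$ would be another vertex of $R$ with the same neighbour, contrary to $v\notin R'$.
\end{proof}

\subsection{Trees and components}

Let $\bT_c$ be the Galton--Watson tree with offspring distribution $\mathrm{Pois}(c)$, so $\bT=\bT_1$. We use the standard formulas (see, e.g.,~\cite{Janson})
\begin{equation}\label{eq:borel}
w_c(T):=\Prob(\bT_c=T)=\frac{c^{|T|-1}e^{-c|T|}}{\aut T},\qquad
b_c(k):=\Prob(|\bT_c|=k)=\frac{1+O(1/k)}{c\sqrt{2\pi}}\,k^{-3/2}e^{-I(c)k},
\end{equation}
and write $w=w_1$. If $d=1+\varepsilon\to1$, then $\bT_d$ is infinite with probability $(2+o(1))\varepsilon_+$, so
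\begin{equation}\label{eq:tail}
\Prob(|\bT_d|\geq x)=(2+o(1))\varepsilon_++O(x^{-1/2}).
\end{equation}
Conditioned on having $k$ vertices, $\bT_c$ is distributed as $\bL_k$ with a uniformly random root. Given their vertex sets, the tree components of $G$ are independent and uniformly distributed. The number of unlabelled rooted trees on $k$ vertices is $\Theta(\alpha^kk^{-3/2})$~\cite{Otter}.

A \emph{pendant copy} of a rooted tree $T$ in a graph $\Gamma$ is an induced copy of $T$ joined to the rest of $\Gamma$ by exactly one edge, which is incident to its root. Let $x_T(\Gamma)$ count these copies. Put $\ell=\lceil\ln^2n\rceil$. Let $G_>$ be the union of the components of $G$ with more than $\ell$ vertices, and let $N_k$ be the number of tree components with $k$ vertices.

\begin{claim}\label{cl:census}
Let $d\leq2$ and fix $T$. Whp at most $\ell^3$ vertices outside $G_>$ lie in components with a cycle, $kN_k=nb_d(k)+O(n^{2/3})$ for all $k\leq\ell$, and
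$$
|G_>|=n\Prob(|\bT_d|>\ell)+O(n^{2/3}),\qquad x_T(G_>)=nd\,w_d(T)\,\Prob(|\bT_d|>\ell-|T|)+O(n^{2/3}).
$$
\end{claim}

\begin{proof}
Given the breadth-first search tree of a component with at most $\ell$ vertices, an additional edge is present with probability at most $\ell^2p$. Markov's inequality gives the first assertion.

Now stop the search when it has found $n^{1/10}$ vertices. The searches from two given vertices can be coupled with those in two independent copies of $\bT_d$, with failure probability $O(n^{-4/5})$. Consider a property of the search that has probability $\theta$ in $\bT_d$. The number of vertices with this property has mean $n\theta+O(n^{1/5})$ and variance $O(n^{6/5})$. So it equals $n\theta+O(n^{2/3})$ with probability $1-O(n^{-2/15})$. Apply this to the $\ell+2$ counts in the statement. For the last one, note that the search covers the ball of radius $|T|+1$ with probability $1-n^{-\omega(1)}$.
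\end{proof}

Finally, suppose that $\Gamma$ is the disjoint union of $\Gamma_1,\ldots,\Gamma_j$. Let $\mathcal F_i$ be a family of non-isomorphic induced subgraphs of $\Gamma_i$, each with at most $c_i$ components. Then
\begin{equation}\label{eq:union}
j^{-\sum c_i}\prod_i|\mathcal F_i|\leq\mu(\Gamma)\leq\prod_i\mu(\Gamma_i).
\end{equation}
For the lower bound, a union of one graph from each $\mathcal F_i$ determines these graphs once each of its components is marked by its index $i$.

\section{Proof of Theorem~\ref{th:main}, part 1}\label{sc:p1}

For $U\subseteq[n]$, let $c(U)$ be the number of sets $U'$ with $G[U']\cong G[U]$. Let $X(U)$ count the pairs $\{x,y\}$ with $|U\cap\{x,y\}|=1$ and $U\cap D(x,y)=\varnothing$. Each such pair satisfies $G[U\triangle\{x,y\}]\cong G[U]$. For a fixed $G$ and a uniformly random $\bU\subseteq[n]$,
$$
1-\frac{\mu(G)}{2^n}=\E\Bigl[1-\frac1{c(\bU)}\Bigr],\qquad Q(G)=\frac12\E X(\bU).
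$$
Call $U$ \emph{regular} if $c(U)=1+X(U)\leq2$. In this case $1-1/c(U)=X(U)/2$. So it suffices to show that, whp over $G$,
\begin{equation}\label{eq:irr}
\E\bigl[(1+X(\bU))\,\1(\bU\text{ is irregular})\bigr]=o(Q(G)).
\end{equation}

\paragraph{Sparse graphs.} Let $d\leq\ln^2n$, so that $G^*=G$. By (G1), the term of $Q(G)$ indexed by $\{x,y\}$ lies between $q_xq_y$ and $64q_xq_y$, and it equals $q_xq_y$ unless $x,y$ are close. Claim~\ref{cl:trim} therefore gives
\begin{equation}\label{eq:Q}
Q(G)=(1+o(1))\lambda^2/2\qquad\text{if }d\leq C\ln n,\quad C<2/(1-\ln2).
\end{equation}
Write $P,P',Z$ for $P(\bU),P'(\bU),Z(\bU)$. By (G1), both vertices of a pair counted by $X$ are poor.

Suppose first that $d\leq3\ln n$. Then $\Lambda\sim\lambda\to0$. By~\eqref{eq:poor}, the event $P'\neq\varnothing$ contributes to the left side of~\eqref{eq:irr} at most
$$
\E\bigl[|P|^2|P'|\bigr]=O\bigl(d^{121}\beta(1+\Lambda)^2\bigr)=o(\lambda^2).
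$$
If $P'=\varnothing$, then Claim~\ref{cl:iso}(i) shows that sets inducing a copy of $G[\bU]$ differ from $\bU$ only inside $Z$. In this case $X(\bU)\leq\binom{|Z|}2$, and $\bU$ is regular unless $|Z|\geq3$. The contribution is at most $\E[|Z|(|Z|-1)(|Z|-2)]=O(\Lambda^3)=o(\lambda^2)$. Together with~\eqref{eq:Q}, this proves~\eqref{eq:irr}.

Now let $d>3\ln n$. Markov's inequality gives $\Lambda\leq n^{-0.4}$ whp. By Claim~\ref{cl:iso}(ii), an irregular set has $|P|\geq3$. So the left side of~\eqref{eq:irr} is at most
$$
\E\bigl[|P|(|P|-1)(|P|-2)\bigr]\leq d^{121}\Lambda\sum_{x\neq y}q_xq_y\leq2d^{121}\Lambda\,Q(G)=o(Q(G)).
$$

\paragraph{Dense graphs.} Let $d>\ln^2n$ and $\bar d=np(1-p)$. As in~\cite[Section~3]{KZ}, we separate isomorphisms according to the number of vertices they move. For distinct pairs $\{x,y\}$ and $\{x',y'\}$, any further vertex lies in $D(x,y)\cup D(x',y')$ with probability at least $3p(1-p)$. By the Chernoff bound, whp
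$$
|D(x,y)|=(2+o(1))\bar d,\qquad|D(x,y)\cup D(x',y')|\geq(3-o(1))\bar d
$$
for all such pairs. So $Q(G)\geq2^{-(2+o(1))\bar d}$. Since $1+X\leq n^2=2^{o(\bar d)}$, it suffices to show that $\bU$ is irregular with probability $O(2^{-2.1\bar d})$. We may assume that $|\bU|\geq n/10$, as the opposite event has probability at most $2^{-0.53n}\leq2^{-2.1\bar d}$.

If $U$ is irregular, then either $X(U)\geq2$, or some isomorphism $\sigma:G[U]\to G[U']$ has support of size $m\geq3$. A vertex of $U$ fixed by $\sigma$ lies in none of the sets $D(x,\sigma(x))$. Thus, if $X(U)\geq2$ or $m\leq200$, then $U$ has at most $200$ vertices in one of the unions $D(x,y)\cup D(x',y')$. This has probability at most $n^{O(1)}2^{-(3-o(1))\bar d}$.

Finally, fix $U$ with $|U|\geq n/10$ and $\sigma$ with $m>200$, and let $G$ be random. At least $m(|U|-2)/4\geq mn/41$ pairs $e$ in $U$ are moved. For at least $mn/123$ of them the sets $\{e,\sigma(e)\}$ are disjoint. Exactly one of $e,\sigma(e)$ is an edge with probability $2p(1-p)$. Hence the expected proportion of sets $U$ admitting such an isomorphism is at most
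$\sum_{m>200}n^me^{-m\bar d/62}\leq e^{-3\bar d}$.
Whp this proportion is at most $e^{-2\bar d}\leq2^{-2.1\bar d}$, as required.

\section{Proof of Theorem~\ref{th:main}, part 2}\label{sc:p2}

If $\lambda\to0$, the statement follows from part~1 and~\eqref{eq:Q}, because $\lambda-\ln(1+\lambda)\sim\lambda^2/2$. So assume that $\lambda$ tends to a positive constant or to infinity. Fix $G$ satisfying Claims~\ref{cl:basic} and~\ref{cl:trim}.

We use the following form of the local lemma~\cite{HSS}. Consider events determined by independent variables, and write $\sim$ for sharing a variable. Suppose that $x_i\in(0,1)$ and $\Prob(E_i)\leq x_i\prod_{j\neq i,\,E_j\sim E_i}(1-x_j)$ for all $i$. Then $\Prob(\bigcap_i\overline{E_i})>0$, and every event $F$ satisfies
$\Prob(F\mid\bigcap_i\overline{E_i})\leq\Prob(F)\prod_{E_j\sim F}(1-x_j)^{-1}$.

Let $\bU$ be a uniformly random subset of $V(G^*)$, and define in $G^*$
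$$
E_v=\{\bU\cap N[v]=\{v\}\},\qquad E'_v=\{\bU\cap N[v]=\varnothing\},\qquad\mathcal E_J=\bigcap_{u\in J}\overline{E_u}.
$$
Then $\Prob(E_v)=\Prob(E'_v)=q_v\leq2^{-d/100}$. An event determined by at most $7d$ vertices shares a variable with $O(d^2)$ of the events $E_u$. So the lemma applies with $x_v=2q_v$. Uniformly over such events $F$ and all sets $J$, it gives
\begin{equation}\label{eq:LLL}
\Prob(F\mid\mathcal E_J)\leq(1+o(1))\Prob(F).
\end{equation}

\begin{claim}\label{cl:cond}
If $F=E'_v$, or if $F=E_v$ and $v\notin J$, then $\Prob(F\mid\mathcal E_J)=(1+o(1))q_v$, uniformly in $v$ and $J$.
\end{claim}

\begin{proof}
Only the lower bound is needed. Let $J_1$ consist of the $O(d^2)$ vertices of $J$ within distance $2$ of $v$, and let $J_2=J\setminus J_1$. By (G1), $\Prob(F\cap E_u)\leq q_v2^{3-d/100}$ for $u\in J_1$. The event $F$ is independent of $\mathcal E_{J_2}$, so~\eqref{eq:LLL} gives
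$$
\Prob(F\mid\mathcal E_J)\geq\Prob(F\cap\mathcal E_{J_1}\mid\mathcal E_{J_2})\geq q_v-(1+o(1))\sum_{u\in J_1}\Prob(F\cap E_u)=(1-o(1))q_v.
$$
This proves the claim.
\end{proof}

Let $\mathcal W$ be the family of subsets of $V(G^*)$ that induce no isolated vertex. Let $\bW$ be a uniformly random member of $\mathcal W$, and put $Y=|Z(\bW)|$. The chain rule, Claim~\ref{cl:cond}, \eqref{eq:poor} and~\eqref{eq:LLL} give
\begin{equation}\label{eq:W}
\begin{gathered}
|\mathcal W|=2^{n-|S|}e^{-(1+o(1))\lambda},\qquad\E Y=(1+o(1))\lambda,\\
\E[Y(Y-1)]=O(\lambda^2),\qquad\E|P'(\bW)|\leq2nd^{124}e^{-d}.
\end{gathered}
\end{equation}

\paragraph{Upper bound.} Let $U\subseteq[n]$, and let $W\in\mathcal W$ be the set of non-isolated vertices of $G[U\setminus S]$. The vertices of $U\setminus(W\cup N[S])$ lie in $Z(W)$ and are isolated in $G[U]$. So $G[U]$ is determined up to isomorphism by their number, by $W$ and by $U\cap N[S]$. Since $|N[S]|=o(\lambda)$,
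$$
\mu(G)\leq2^{|N[S]|}|\mathcal W|(1+\E Y)=2^n\bigl((1+\lambda)e^{-\lambda}\bigr)^{1+o(1)}.
$$

\paragraph{Lower bound.} Suppose that $\lambda\to\infty$. At least half of the sets $W\in\mathcal W$ satisfy $|P'(W)|\leq4nd^{124}e^{-d}$. For such a set, Claim~\ref{cl:iso} gives $R'$ with $|R'|=o(\lambda)$. Every $W'\in\mathcal W$ with $G[W']\cong G[W]$ has $W\triangle W'\subseteq R'$, because neither set induces an isolated vertex. Hence $\mu(G)\geq|\mathcal W|2^{-o(\lambda)}=2^ne^{-(1+o(1))\lambda}$.

Suppose now that $\lambda$ is bounded. Then $S=\varnothing$ and $\Prob(P'(\bW)\neq\varnothing)=o(1)$. If $P'(W)=\varnothing$, then no other member of $\mathcal W$ induces a copy of $G[W]$, and $Z(W)$ is an independent set. Adding $0,1,\ldots,|Z(W)|$ vertices of $Z(W)$ to each such $W$ therefore produces pairwise non-isomorphic graphs. By~\eqref{eq:W} and the Cauchy--Schwarz inequality,
$$
\mu(G)\geq|\mathcal W|\,\E\bigl[(1+Y)\1(P'(\bW)=\varnothing)\bigr]=(1+o(1))2^n(1+\lambda)e^{-\lambda}.
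$$
This completes the proof.

\begin{remark}\label{rk:tight}
Let $d=C\ln n$ with $C>2/(1-\ln2)$. Choose $a\in(1/2,1)$ with $C(1-a+a\ln a)>1$. Whp all degrees are at least $ad$. The weighting argument in Claim~\ref{cl:trim} shows that vertices of such degrees contribute $o(\lambda)$ to $\E\sum q'_v$. Hence whp $Q(G)\leq32\Lambda^2=o(\lambda^2)$, and by part~1 the formula of part~2 fails.
\end{remark}

\section{Proof of Theorem~\ref{th:main}, part 3}\label{sc:p3}

Section~\ref{sc:frames} encodes induced subgraphs by words, and Section~\ref{sc:trees} applies this to one random tree. We then treat the components of logarithmic size and the large components, and add up their contributions.

\subsection{Branches and frames}\label{sc:frames}

Fix a large integer $M$. Let $\Gamma$ be a graph in which every component has more than $2M$ vertices. A \emph{branch} is a pendant copy of a tree from $\cT_M$. The cuts defined by bridges do not cross, and two branches cannot cover a component. So any two branches are either nested, or disjoint and non-adjacent.

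Let $\bb=(B_1,\ldots,B_m)$ list the maximal branches. The remaining vertices form the \emph{skeleton} $\Sigma$, which meets each component in a non-empty connected set. The \emph{frame} $\Phi$ consists of $\Gamma[\Sigma]$ and the list of the $m$ vertices to which $B_1,\ldots,B_m$ are attached. For a word $\bs=(S_1,\ldots,S_m)$ over $\cT_M\cup\{\varnothing\}$, let $\Phi(\bs)$ be the graph obtained by attaching $S_j$ in place of $B_j$. Write $\bs\preceq\bb$ if $S_j\preceq B_j$ for all $j$. In that case $\Phi(\bs)$ is an induced subgraph of $\Gamma=\Phi(\bb)$.

\begin{claim}\label{cl:words}
\textup{(i)} The graph $\Gamma[U]$ is determined up to isomorphism by $\Phi$, the set $U\cap\Sigma$, a word $\bs\preceq\bb$, and a forest whose components have at most $M$ vertices. There are at most $(|\Gamma|+1)^{|\cT_M|}$ choices for this forest.

\textup{(ii)} If $\Gamma$ has $c$ components, then for any graph $F$ at most $|F|^c\exp\bigl(\sum_{v\in\Sigma}\deg_\Gamma(v)^2\bigr)$ words $\bs$ satisfy $\Phi(\bs)\cong F$.
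\end{claim}

\begin{proof}
For (i), let $S_j$ be the component of the root in the subgraph of $B_j$ induced by $U$, or $\varnothing$ if the root is not in $U$. The other components inside the branches form the forest.

For (ii), we describe an isomorphism $\Phi(\bs)\to F$. Specify which $S_j$ are empty, and the image of one skeleton vertex in each component. Then go through the skeleton in breadth-first order. For each $v$, specify the bijection from its neighbours to the neighbours of its image. This locates in $F$ the edge attaching each non-empty $S_j$, and so determines $\bs$. The number of choices is at most $|F|^c\prod_{v\in\Sigma}2^{\deg v}(\deg v)!$, and $2^jj!\leq e^{j^2}$.
\end{proof}

Every vertex outside $\Sigma$ is the root of exactly one branch, so $|\Sigma|=|\Gamma|-\sum_{T\in\cT_M}x_T(\Gamma)$. Let $n_T(T')$ be the number of children $v$ of the root of $T'$ with $T'_v\cong T$. The number of maximal branches isomorphic to $T$ is $x_T(\Gamma)-\sum_{T'\in\cT_M}n_T(T')x_{T'}(\Gamma)$. The subtrees at the children of the root of $\bT$ form a Poisson process with intensity $w$, so
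\begin{equation}\label{eq:y}
w(T)-\sum_{T'\in\cT_M}n_T(T')w(T')=w(T)-w(T)\Prob(|\bT|+|T|\leq M)=y_M(T).
\end{equation}
Also, $\rho_M=\Prob(|\bT|\leq M<|\bT|+|\bT'|)$ for an independent copy $\bT'$ of $\bT$. Hence
$$
s_M:=2\bigl(\rho_M+\Prob(|\bT|>M)\bigr)\to0\qquad\text{as }M\to\infty.
$$

Call $\Gamma$ \emph{typical} if $|x_T(\Gamma)/|\Gamma|-w(T)|\leq\eta_M$ for all $T\in\cT_M$. By~\eqref{eq:y} and the uniform continuity of entropy, we can choose $\eta_M>0$ so that every typical $\Gamma$ has the following properties.
\begin{itemize}
\item[(T1)] $|\Sigma|+m\leq s_M|\Gamma|$, and every tree of $\cT_M$ occurs in $\bb$.
\item[(T2)] Fix any conditional distribution of $\mathbf S$ given $\mathbf B_M$. Replace $\rho_M$ by $m/|\Gamma|$, and the distribution of $\mathbf B_M$ by the empirical distribution of $\bb$. Then $\rho_M\Ent(\mathbf S\mid\mathbf B_M)$ and $\rho_M\Ent(\mathbf S)$ each change by less than $1/M$.
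\end{itemize}

\subsection{Random trees}\label{sc:trees}

We recall the basic facts about types~\cite[Chapter~2]{CK}. The \emph{type} of a word, or of a pair of words, is its empirical distribution. We write $\Ent(\bs)$ and $\Ent(\bs\mid\bb)$ for the entropies of these distributions. Over a fixed alphabet, words of length $m$ have $m^{O(1)}$ types. There are $\exp(m\Ent(\bs)+O(\ln m))$ words of the same type as $\bs$. For a fixed $\bb$, there are $\exp(m\Ent(\bs\mid\bb)+O(\ln m))$ words that have the same joint type with $\bb$ as $\bs$ has.

Put $\delta_M=10(s_M^{1/4}+1/M)$. In the next lemma all graphs are counted up to isomorphism.

\begin{lemma}\label{lm:tree}
For every large $M$ there is $\zeta>0$ such that the following holds for all large $k$ and all $r\geq0$.
\begin{itemize}
\item[(a)] There is a family $\cA$ of at most $e^{(r+g_M(r)+\delta_M)k}$ forests such that, with probability at least $1-e^{-\zeta k}$, the tree $\bL_k$ has at most $e^{(g_M(r)+\delta_M)k}$ induced subgraphs outside $\cA$.
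\item[(b)] For every family $\cA$ of at most $e^{(r+g_M(r)-\delta_M)k}$ forests, with probability at least $1-\delta_M$, the tree $\bL_k$ has at least $e^{(g_M(r)-\delta_M)k}$ non-empty subtrees outside $\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
We first check that $\bL_k$ is typical with probability at least $1-e^{-\zeta k}$. Take $k$ independent $\mathrm{Pois}(1)$ variables arranged in a cycle. Count the intervals that spell the depth-first sequence of offspring numbers of some ordering of $T$. This count has mean $kw(T)$, and changing one variable changes it by at most $|T|$. By the bounded differences inequality, it deviates by more than $\eta_Mk/2$ with probability $e^{-\Omega(k)}$. Now condition on the sum being $k-1$, an event of probability $\Theta(k^{-1/2})$. By the cycle lemma (see~\cite{Janson}), a unique rotation of the sequence encodes a tree, distributed as $\bL_k$ with a random root. The count is then the number of pendant copies of $T$ that avoid the root. At most one pendant copy contains the root, so the assertion follows.

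The frame of a typical tree can be encoded as a plane tree with at most $s_Mk$ vertices, in which marked leaves stand for the maximal branches. Fix one encoding for each typical tree, and order its branches accordingly. At most $8^{s_Mk}$ frames arise.

\smallskip\noindent(a) Let $\cA$ consist of all forests that have a description as in Claim~\ref{cl:words}(i), in some typical tree on $k$ vertices, with $m\Ent(\bs)\leq(r+g_M(r)+1/M)k$. Then
$$
|\cA|\leq k^{O(1)}16^{s_Mk}e^{(r+g_M(r)+1/M)k}\leq e^{(r+g_M(r)+\delta_M)k}.
$$
Consider an induced subgraph of a typical tree that is not in $\cA$, and let $\bs$ be its word. Generate $\mathbf S$ from $\mathbf B_M$ using the empirical conditional distribution of $\bs$ given $\bb$. By (T2), $\rho_M\Ent(\mathbf S)-r>g_M(r)$. The definition~\eqref{eq:g} then forces $\rho_M\Ent(\mathbf S\mid\mathbf B_M)\leq g_M(r)$. Using (T2) again, we get $m\Ent(\bs\mid\bb)\leq(g_M(r)+1/M)k$. So the tree has at most $k^{O(1)}2^{s_Mk}e^{(g_M(r)+1/M)k}$ such subgraphs, which proves (a).

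\smallskip\noindent(b) Each degree in $\bL_k$ is distributed as $1+\mathrm{Bin}(k-2,1/k)$. So $\sum_v\deg(v)^4\leq s_M^{-1/2}k$ with probability $1-O(s_M^{1/2})$. For a typical tree, this and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:deg}
\sum_{v\in\Sigma}\deg(v)^2\leq s_M^{1/4}k.
\end{equation}
Fix the frame $\Phi$ and the type of $\bb$ of a typical tree satisfying~\eqref{eq:deg}. Rounding a conditional distribution that attains $g_M(r)$, and using (T2), we find a joint type with $\bs\preceq\bb$ such that
$$
m\Ent(\bs\mid\bb)\geq(g_M(r)-2/M)k,\qquad m\Ent(\bs)\geq(r+g_M(r)-2/M)k.
$$
Form a bipartite graph on the words $\bb$ and $\bs$ of the two marginal types, joining two words if they have this joint type. Permuting coordinates shows that this graph is biregular.

Call $\bs$ \emph{bad} if $\Phi(\bs)\in\cA$, and call $\bb$ \emph{bad} if more than half of its neighbours are bad. By Claim~\ref{cl:words}(ii), the proportion of bad words $\bs$ is at most
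$$
\theta=k^{O(1)}\exp\bigl((s_M^{1/4}+2/M-\delta_M)k\bigr).
$$
By biregularity, the proportion of bad words $\bb$ is at most $2\theta$. Moreover,
\begin{equation}\label{eq:prob}
\Prob\bigl(\bL_k\cong\Phi(\bb)\bigr)=\frac{k!}{k^{k-2}\aut\Phi(\bb)}\leq\frac{k^3e^{-k}}{\prod_j\aut B_j}\leq k^3\prod_jw(B_j).
\end{equation}
The last product is the same for all words of our type, and its sum over them is at most $1$. So the bad words account for probability at most $2\theta k^3$. Summed over all frames and types, this is $o(1)$.

If $\bb$ is not bad, then by Claim~\ref{cl:words}(ii) its neighbours give at least $k^{-O(1)}e^{(g_M(r)-2/M-s_M^{1/4})k}$ non-isomorphic subtrees outside $\cA$. This proves (b).
\end{proof}

\begin{claim}\label{cl:g}
The functions $g_M$ converge uniformly to a continuous, concave and non-increasing function $g$, and $g(0)=\kappa>0$. There is $h\in[1,\ln\alpha]$ such that $g>0$ on $[0,h)$ and $g(r)=h-r$ for $r\geq h$.
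\end{claim}

\begin{proof}
If $g_M(r)+\delta_M<g_{M'}(r)-\delta_{M'}$ for large $M,M'$, then part (a) of the lemma for $M$ contradicts part (b) for $M'$. So $|g_M-g_{M'}|\leq\delta_M+\delta_{M'}$, and the limit exists with $|g-g_M|\leq\delta_M$. In particular, \emph{Lemma~\ref{lm:tree} holds with $g$ in place of $g_M$ and any fixed $\eta>0$ in place of $\delta_M$}. From now on we use it in this form.

Both entropies in~\eqref{eq:g} are concave in the conditional distribution of $\mathbf S$. So $g_M$ is concave. It is also non-increasing and $1$-Lipschitz, and these properties pass to $g$.

Since $\Ent(\mathbf S)\geq\Ent(\mathbf S\mid\mathbf B_M)$, identity~\eqref{eq:y} gives
$$
g_M(0)=\sum_{T\in\cT_M}y_M(T)\ln f_+(T)=\sum_{T\in\cT_M}w(T)\tau(T).
$$
If the root of $T$ has $j$ children, then $\prod_vf_+(T_v)/j!\leq f_+(T)-1\leq\prod_vf_+(T_v)$, as a multiset arises from at most $j!$ sequences. Thus $-\ln j!\leq\tau(T)\leq\ln2$. So $\tau(\bT)$ is integrable and $g(0)=\kappa$. Using the exact values of $\tau$ for the trees with one and two vertices, we get
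$$
e\kappa\geq\ln2+\frac1e\ln\frac32-\sum_{j\geq2}\frac{\ln j!}{j!}>0.842-0.829>0.
$$

Let $h_M$ be the maximum of $\rho_M\Ent(\mathbf S)$. For $r\geq h_M$ we have $g_M(r)=h_M-r$. Hence $h_M$ converges to some $h$, and $g(r)=h-r$ for $r\geq h$. Concavity gives $g>0$ on $[0,h)$.

Part (a) of the lemma with $r=h+1$ shows that whp $\bL_k$ belongs to a family of $e^{(h+\eta)k}$ trees. As in~\eqref{eq:prob}, each unlabelled tree has probability at most $k^3e^{-k}$, so $h\geq1$. Part (b) with $r=h$ shows that there are more than $e^{(h-\eta)k}$ unlabelled trees with at most $k$ vertices, so $h\leq\ln\alpha$.
\end{proof}

Taking $r=0$ in Lemma~\ref{lm:tree} shows that $\ln\mu(\bL_k)/k\to\kappa$ in probability.

\subsection{Components of logarithmic size}

\begin{claim}\label{cl:mid}
Let $d\to1$, and let $0<a<b$ be constants. Let $F$ be the union of the tree components of $G$ whose size $k$ lies in $[a\ln n,b\ln n]$. Then whp
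$$
\ln\mu(F)=\sum_kkN_k\,g\Bigl(\frac{\ln n}{k}\Bigr)_++o(|F|).
$$
The same holds if we count only subgraphs with at most as many components as $F$.
\end{claim}

\begin{proof}
Condition on the vertex sets of the tree components. By Claim~\ref{cl:census} and~\eqref{eq:borel}, we may assume that $N_k=n^{1-o(1)}$ for all $k$ in the range. Fix a small $\eta>0$. For a given $k$, let $F_k$ be the union of the $N=N_k$ trees of size $k$, and let $r=(\ln n)/k$.

\smallskip\noindent\emph{Upper bound.} Take $\cA$ from Lemma~\ref{lm:tree}(a), and put $L=e^{(g(r)_++2\eta)k}$. Then $|\cA|\leq NL$. Let $N'_k$ be the number of trees for which the conclusion of (a) fails. To describe an induced subgraph of $F_k$, first choose the set of trees in which it induces a member of $\cA$. If there are $j$ such trees, only the multiset of these $j$ members matters. The number of multisets is at most $(2NL)^j/j!\leq e^{2N}L^j$. Each remaining tree offers at most $L$ choices, or at most $2^k$ if (a) fails for it. Thus
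$$
\mu(F_k)\leq(2e^2L)^N2^{kN'_k}.
$$
By Markov's inequality, whp $\sum kN'_k=o(|F|)$. Multiplying over $k$ gives the upper bound, with error $(2\eta+o(1))|F|$.

\smallskip\noindent\emph{Lower bound.} Discard the sizes $k$ with $g(r)\leq2\eta$. For any other $k$, put $L=\lceil e^{(g(r)-2\eta)k}\rceil$ and expose the $N$ trees one at a time. Try to give each tree a list of $L$ of its subtrees, so that all trees in all lists are pairwise non-isomorphic. The earlier lists contain at most $nL\leq e^{(r+g(r)-\eta)k}$ trees. So, by Lemma~\ref{lm:tree}(b), each attempt fails with conditional probability at most $\eta$.

With probability at least $1-\sqrt\eta$, the failed trees of all sizes contain at most $\sqrt\eta|F|$ vertices. For a fixed $k$, different choices of one member from each list give non-isomorphic forests. Combining the different sizes by~\eqref{eq:union} costs a factor of at most $(b\ln n)^{\sum N_k}=e^{o(|F|)}$. This gives the lower bound with error $O(\sqrt\eta)|F|$, and $\eta$ is arbitrary.
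\end{proof}

\subsection{Large components}

\begin{claim}\label{cl:large}
If $d=1+\varepsilon\to1$, then whp $\ln\mu(G_>)=(2\kappa+o(1))\varepsilon_+n+o(n/\sqrt{\ln n})$. The same holds if we count only subgraphs with at most $n/\ell$ components.
\end{claim}

\begin{proof}
By Claim~\ref{cl:census} and~\eqref{eq:tail}, whp $|G_>|=(2+o(1))\varepsilon_+n+O(n/\ln n)$. This settles the case $\varepsilon_+=o(1/\sqrt{\ln n})$. So assume that $\varepsilon\sqrt{\ln n}$ is bounded below by a positive constant. The same estimates then show that, for every fixed $M$, whp $G_>$ is typical and $|G_>|\sim2\varepsilon n$.

If a vertex $v$ of degree $j$ lies in $G_>$, then one of its neighbours lies in a component of $G-v$ with at least $\ell/j$ vertices. The size of such a component is stochastically dominated by $|\bT_{d'}|$, where $d'=-n\ln(1-p)=d+O(1/n)$. By~\eqref{eq:tail},
$$
\E\sum_{v\in G_>}\deg(v)^4\leq n\sum_j\Prob(\deg v=j)\,j^5\,O\bigl(\varepsilon+\sqrt{j/\ell}\bigr)=O(\varepsilon n).
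$$
As in~\eqref{eq:deg}, it follows that $\sum_{v\in\Sigma}\deg(v)^2\leq s_M^{1/4}|G_>|$ with probability $1-O(s_M^{1/2})-o(1)$.

The number of words $\bs\preceq\bb$ is $\prod_jf_+(B_j)$. By (T2), its logarithm is within $|G_>|/M$ of $g_M(0)|G_>|$. The graph $G_>$ has $c\leq|G_>|/\ell$ components, so $n^c=e^{o(|G_>|)}$. The two parts of Claim~\ref{cl:words} now give
$$
\bigl|\ln\mu(G_>)-g_M(0)|G_>|\bigr|\leq\delta_M|G_>|.
$$
The lower bound uses only the graphs $\Phi(\bs)$, which have $c$ components. Let $M\to\infty$.
\end{proof}

\subsection{Completing the proof}\label{sc:complete}

Fix a large $K$, and take $F$ as in Claim~\ref{cl:mid} with $a=1/2$ and $b=K$. By Claim~\ref{cl:census} and~\eqref{eq:borel}, whp $|F|=O(n/\sqrt{\ln n})$ and $kN_k\sim nb_d(k)$ throughout the range. Since $I(d)\ln n=(1+o(1))t^2/2$, the sum in Claim~\ref{cl:mid} is a Riemann sum in $x=k/\ln n$, and
$$
\ln\mu(F)=\frac{n}{\sqrt{2\pi\ln n}}\left(\int_{1/2}^Kg(1/x)_+\,e^{-t^2x/2}x^{-3/2}\,\mathrm dx+o(1)\right).
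$$
As $h<2$, the substitution $r=1/x$ turns the integral into $\int_{1/K}^hg(r)e^{-t^2/(2r)}r^{-1/2}\,\mathrm dr$.

The components outside $F\cup G_>$ contribute little. There are $O(n^{0.55})$ unlabelled trees with fewer than $\frac12\ln n$ vertices, so tree components of this size add $O(n^{0.6})$ to $\ln\mu(G)$. The other components outside $F\cup G_>$ contain $O(n/\sqrt{K\ln n})$ vertices, by Claim~\ref{cl:census}.

Now apply~\eqref{eq:union}. In the lower bound we use only $F$ and $G_>$, and lose a factor $e^{O(n/\ln n)}$. With Claim~\ref{cl:large}, we obtain whp
$$
\ln\mu(G)=\bigl(\Psi(t)+O(K^{-1/2})+o(1+t_+)\bigr)\frac{n}{\sqrt{\ln n}}.
$$
If $t$ is bounded from below, then $\Psi(t)=\Omega(1+t_+)$. Letting $K\to\infty$ completes the proof.

\section{Proof of Theorem~\ref{th:main}, part 4}\label{sc:p4}

Fix a small $\eta>0$. Since $t^2=o(\ln n)$, the claimed value of $\ln\mu(G)$ is $n^{1-o(1)}$.

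\paragraph{Lower bound.} Apply Claim~\ref{cl:mid} with $a=(1+\eta)/h$ and $b=(1+2\eta)/h$. In this range $g((\ln n)/k)\geq g(h/(1+\eta))>0$. So, by Claim~\ref{cl:census} and~\eqref{eq:borel}, whp
$$
\ln\mu(G)=\Omega(|F|)=\Omega\Bigl(\frac{n\,e^{-bI(d)\ln n}}{\sqrt{\ln n}}\Bigr)\geq e^{-(1+3\eta)t^2/(2h)}\frac{n}{\sqrt{\ln n}}.
$$

\paragraph{Upper bound.} Let $k_0=(1-2\eta)(\ln n)/h$. Whp the number of vertices in components that have a cycle or more than $k_0$ vertices is
$$
O\bigl(nk_0^{-1/2}e^{-I(d)k_0}+\ell n^{2/3}\bigr)\leq e^{-(1-3\eta)t^2/(2h)}\frac{n}{\sqrt{\ln n}}.
$$
It remains to show that the other components add only $n^{1-\Omega(1)}$ to $\ln\mu(G)$. Those with fewer than $\frac12\ln n$ vertices were treated in Section~\ref{sc:complete}. For $\frac12\ln n\leq k\leq k_0$, apply Lemma~\ref{lm:tree}(a) with $r=h+1$, so that $g(r)=-1$. We get a family $\cA_k$ of size at most $e^{(h+\eta)k}\leq n^{1-\eta}$ that contains all induced subgraphs of $\bL_k$ with probability at least $1-n^{-\zeta/2}$. Whp the components for which this fails contain at most $n^{1-\zeta/3}$ vertices. The rest contribute a factor of at most $(n+1)^{\sum_k|\cA_k|}$ to $\mu(G)$, as required.

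\section{Proof of Theorem~\ref{th:main}, part 5}\label{sc:p5}

Call a family $\cA$ of non-empty rooted trees \emph{closed} if $\varnothing\neq S\preceq T\in\cA$ implies $S\in\cA$. For $x\geq1$, define
\begin{equation}\label{eq:gamma}
\nu(x)=\min_{\cA\text{ finite, closed}}\bigl\{|\cA|+x\,\Prob(\bT_c\notin\cA)\bigr\},\qquad\gamma(c)=\lim_{x\to\infty}\frac{\ln\nu(x)}{\ln x}.
\end{equation}

\begin{claim}
The limit exists, and $\frac{h}{h+I(c)}\leq\gamma(c)\leq\frac{\ln\alpha}{\ln\alpha+I(c)}$.
\end{claim}

\begin{proof}
The function $\nu$ is non-decreasing, and $1\leq\nu(x)\leq x$. Let $a=c^2e^{-c}/2<1/2$ be the probability that the root of $\bT_c$ has two children. By Fekete's lemma, the limit exists once we show that $\nu(xy)\geq\frac a2\nu(x)\nu(y)$.

Let $\cA$ attain $\nu(xy)$. Let $\mathcal D$ be the set of ordered pairs $(T,T')$ of non-empty rooted trees such that joining a new root to their roots gives a member of $\cA$. Then $|\mathcal D|\leq2|\cA|$. So, for an independent copy $\bT'_c$ of $\bT_c$,
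$$
\nu(xy)\geq a\bigl(|\mathcal D|+xy\,\Prob((\bT_c,\bT'_c)\notin\mathcal D)\bigr).
$$
Each section $\mathcal D_T=\{T':(T,T')\in\mathcal D\}$ is closed, and so is $\mathcal C=\{T:|\mathcal D_T|\geq\nu(y)/2\}$. For $T\notin\mathcal C$ we have $y\,\Prob(\bT'_c\notin\mathcal D_T)\geq\nu(y)/2$. Therefore
$$
\nu(xy)\geq\frac{a\,\nu(y)}2\bigl(|\mathcal C|+x\,\Prob(\bT_c\notin\mathcal C)\bigr)\geq\frac a2\nu(x)\nu(y).
$$

For the upper bound on $\gamma(c)$, take $x=(\alpha e^{I(c)})^k$ and the family of all rooted trees with at most $k$ vertices. By~\eqref{eq:borel}, $\nu(x)=O(\alpha^k)$.

For the lower bound, let $\cA$ be closed with $|\cA|\leq e^{(h-\eta)k}$. Apply Lemma~\ref{lm:tree}(b) with $r=h$ to the underlying unrooted trees. With probability at least $1/2$, some subtree of $\bL_k$ has no rooting in $\cA$. Rooting $\bL_k$ inside this subtree gives a tree outside $\cA$, so $\Prob(\bT_c\notin\cA)\geq b_c(k)/(2k)$. Hence $\nu(e^{(h+I(c))k})\geq e^{(h-\eta)k}$ for large $k$, and $\eta$ is arbitrary.
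\end{proof}

Let $\nu=\nu(n)=n^{\gamma(c)+o(1)}$. Choose $k^*=O(\ln n)$ so that $\Prob(|\bT_c|>k^*)\leq n^{-2}$ and whp all components of $G$ have at most $k^*$ vertices~\cite[Theorem~5.4]{JLR}. Let $n'\sim n$ and $|T|=k\leq k^*$. The component of a given vertex of $G(n',p)$, rooted at that vertex, is isomorphic to $T$ with probability
\begin{equation}\label{eq:comp}
\frac{(n'-1)\cdots(n'-k+1)}{\aut T}\,p^{k-1}(1-p)^{k(n'-k)+\binom{k-1}2}=n^{o(1)}w_c(T),
\end{equation}
uniformly in $T$.

\paragraph{Upper bound.} Let $\cA$ attain $\nu$. Call a component \emph{exceptional} if it has a cycle or has a rooting outside $\cA$. By~\eqref{eq:comp}, Markov's inequality and Claim~\ref{cl:census}, whp the exceptional components contain at most $n^{o(1)}\nu$ vertices. Every subtree of any other component has a rooting in $\cA$. Thus $\mu(G)\leq2^{n^{o(1)}\nu}(n+1)^{|\cA|}$, and $\ln\mu(G)\leq n^{o(1)}\nu$.

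\paragraph{Lower bound.} Expose $\lfloor n/\ln^3n\rfloor$ components one at a time, each from the least unexposed vertex. As long as none has more than $k^*$ vertices, the unexposed graph is distributed as $G(n',p)$ with $n'\sim n$. We maintain a family $\mathcal U$ of unlabelled trees, initially empty. If the new component is a tree with a subtree not in $\mathcal U$, we add one such subtree to $\mathcal U$.

Let $\cA$ consist of the rooted trees $T$ such that every non-empty $S\preceq T$ lies in $\mathcal U$ as an unrooted tree. This family is closed, and $|\cA|\leq k^*|\mathcal U|$. So, while $|\mathcal U|\leq\nu/(2k^*)$, we have $\Prob(\bT_c\notin\cA)\geq\nu/(2n)$. By~\eqref{eq:comp}, the next step then enlarges $\mathcal U$ with conditional probability at least $n^{-1-o(1)}\nu$. Since $\gamma(c)>0$, comparison with a binomial variable shows that whp $|\mathcal U|\geq n^{-o(1)}\nu$ at the end. The members of $\mathcal U$ are non-isomorphic and lie in distinct components, so $\mu(G)\geq2^{|\mathcal U|}$.

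\section{Proof of Theorem~\ref{th:main}, part 6}\label{sc:p6}

Fix $\eta\in(0,1)$, and note that $d^s=1/n$ and $s=o(\ln n)$.

\paragraph{Upper bound.} Whp $G$ is a forest. Let $k=\lceil(1+\eta)s\rceil+2$. The expected number of $k$-vertex trees in $G$ is at most $ne^kd^{k-1}=o(1)$. So whp $\mu(G)\leq(n+1)^{O(\alpha^k)}$.

\paragraph{Lower bound.} If $s$ is bounded, the inequality $\mu(G)\geq n+1$ suffices. Let $s\to\infty$. Fix $M$ so that there are at least $(\alpha-\eta)^M$ rooted trees on $M$ vertices, and put $k=M\lfloor(1-\eta)s/M\rfloor$. Consider the trees obtained by joining the roots of $k/M$ such trees by a path. The ordered pair of ends of the path determines the sequence, so we get at least $(\alpha-\eta)^k/k^2$ unlabelled trees. Each has maximum degree at most $M+1$, and hence $e^{O(k)}=n^{o(1)}$ automorphisms.

Let $X$ count the components of $G$ isomorphic to a given one of these trees. Then $\E X=n^{1-o(1)}d^{k-1}\geq n^{\eta-o(1)}$ and $\E[X(X-1)]\sim(\E X)^2$, uniformly over the trees. By the inequalities of Chebyshev and Markov, whp at least half of the trees each occur as at least $n^{\eta/2}$ components. Choosing how many copies of each to keep gives
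$$
\ln\mu(G)\geq\frac{(\alpha-\eta)^k}{2k^2}\cdot\frac\eta2\ln n.
$$
Since $\eta$ is arbitrary, the proof is complete.

\section{Constant average degree: proof of Theorem~\ref{th:const}}\label{sc:const}

If two graphs on $[n]$ differ in one edge, then every induced subgraph of one arises from an induced subgraph of the other by changing at most one pair. So their values of $\mu$ differ by a factor of at most $n^2$. For constant $c$, the Efron--Stein inequality gives $\mathrm{Var}\ln\mu(G(n,c/n))=O(n\ln^2n)$.

Suppose that the first assertion fails for some $\eta$ and constants $c_i\downarrow1$. By the variance bound, for each $i$ there are arbitrarily large $n$ such that, with probability at least $1/2$,
$$
\bigl|\ln\mu(G(n,c_i/n))-2\kappa(c_i-1)n\bigr|>\eta(c_i-1)n/2.
$$
Choose such $n_i$ with $(c_i-1)\sqrt{\ln n_i}\to\infty$. This contradicts part~3 of Theorem~\ref{th:main}, since $\Psi(t)\sim2\kappa t$ as $t\to\infty$. The second assertion follows from part~2 in the same way, with $c_i\to\infty$ and $c_i\leq\ln n_i$.

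\end{document}
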